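\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\TL}{\mathrm{TL}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\rev}{\mathrm{rev}}
\DeclareMathOperator{\Hom}{Hom}

\title[The center of the dihedral asymptotic Hecke category]{The center of the
dihedral asymptotic Hecke category: a short proof of Lusztig's conjecture}
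\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lusztig attached to each two-sided cell of a finite Coxeter group a monoidal
category, the asymptotic Hecke category, and conjectured that the $S$-matrix of
its Drinfeld center is the Fourier matrix of the cell. Rogel and Thiel proved
this for dihedral groups and for some cells of $H_3$ and $H_4$. They combine
classification theorems for fusion categories with earlier computations of
centers by de-equivariantization.

In this paper, we give a short direct proof of the same results. Two explicit
bimodule maps identify the category, one dimension count lists the simple
objects of its center, and the only part of the $S$-matrix that is not
determined by a product of two sines comes from the equation
$\lambda^3=\lambda^2$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}

\section{Introduction}

The unipotent characters of a finite reductive group fall into families indexed
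by the two-sided Kazhdan--Lusztig cells of its Weyl group. Each family carries a
Fourier matrix, which relates its characters to the more accessible almost
characters \cite{Lu84}. The groups $H_3$, $H_4$, and most of the dihedral groups
$I_2(p)$ are not Weyl groups. Even so, Lusztig, Malle, and Brou\'e--Malle found
``unipotent characters'' and Fourier matrices for them with the same formal
properties \cite{Lu93,Lu94,BM}. Soergel bimodules are expected to explain where
these matrices come from.

\subsection{The conjecture and earlier work}

Let $c$ be a two-sided cell of a finite Coxeter group $W$. By truncating the
tensor product of Soergel bimodules, Lusztig \cite{Lu15} obtained a monoidal
category $\cH_W^c$, the \emph{asymptotic Hecke category}. For Weyl groups he
identified its Drinfeld center with a category of unipotent character sheaves.
For general $W$, Elias and Williamson \cite{EW21} proved that $\cH_W^c$ is rigid
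and pivotal, which opens the way to studying its center as a modular category.

\begin{conjecture}[{Lusztig \cite[\S10]{Lu15}}]\label{conj}
For non-crystallographic $W$, the normalized $S$-matrix of $\cZ(\cH_W^c)$ is the
Fourier matrix attached to $c$.
\end{conjecture}

Rogel and Thiel \cite{RT} established the dihedral case as follows. They pass to
a fusion subcategory $\cH_W^h$ and identify it with the even part $\cC_0$ of the
Verlinde category $\cC$. This step uses the classification of categories with
the given fusion rules \cite{FK,EO,EGO}, including three exceptional fusion
rings, and Elias's description of the degree zero morphisms of Soergel bimodules
\cite{El16,El17}. They then quote Edie-Michell's description of $\cZ(\cC_0)$
\cite{EM}. It rests on the equivalence
$\cZ(\cC)\simeq\cC\boxtimes\cC^{\rev}$ and, for even $p$, on the theory of
centers of graded categories and de-equivariantization \cite{GNN}. The
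$S$-matrix is finally obtained from the work of Lacabanne \cite{La}. See
\cite{LTV} for an extension to $\mathfrak{sl}_N$, and \cite{ERT} for later work
on $H_3$ and $H_4$.

\subsection{Results in this paper}

We reprove Conjecture~\ref{conj} for all dihedral groups
(Theorem~\ref{thm:dihedral}) and for the cells of $H_3$ and $H_4$ settled in
\cite{RT} (Theorem~\ref{thm:H}). There are three steps.
\begin{enumerate}
\item A cup and a cap, written down as bimodule maps, give a monoidal functor
$\cC_0\to\cH_W^h$. It is an equivalence because it is bijective on simple
objects (Proposition~\ref{prop:identify}).
\item The braiding of $\cC$ gives central objects $Z_{a,b}$. A single dimension
count shows that they coincide in pairs, that their summands exhaust the center,
and that the only reducible one splits into halves of equal dimension
(Proposition~\ref{prop:simples}).
\item The $S$-matrix entries of the $Z_{a,b}$ are products of two sines, which is
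Lusztig's formula. For even $p$ one number $\lambda\neq0$ remains, and the
modular relation gives $\lambda^3=\lambda^2$.
\end{enumerate}
None of the classification theorems, equivalences, or computations of centers
listed in the previous subsection is needed. Besides the construction of
$\cH_W^c$ and textbook material on cells, ribbon categories, and Jones--Wenzl
projectors, we use only Theorem~\ref{thm:general}. It consists of the two general
facts by which $\cZ(\cH_W^c)$ is modular in the first place.

What is new is the route, and its ingredients have the following sources. The
cup and cap are those of Elias \cite{El16,El17}, and the reduction to $\cH_W^h$
is used in \cite{MMMTZ,RT}. The idea of obtaining the Fourier matrix from pairs
of objects of $\cC$ is Lusztig's \cite[\S3.8]{Lu94}. The objects $Z_{a,b}$ and
their splitting appear in subfactor theory, in work of Ocneanu,
Evans--Kawahigashi \cite{EK}, and Izumi \cite{Iz}. Using the modular relation to
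constrain the entries of split objects is familiar from conformal field theory
\cite{FSS}.

\tableofcontents

\section{The asymptotic Hecke category and its center}

We recall the definitions and state the general results that we use. All
categories and functors are $\mathbb{C}$-linear.

\subsection{Construction of the asymptotic Hecke category}

Let $R$ be the ring of complex polynomial functions on the geometric
representation of $W$, with linear functions in degree $2$. For a simple
reflection $r$ with simple root $\alpha_r$, put $\partial_r(f)=(f-rf)/\alpha_r$
and $B_r=R\otimes_{R^r}R(1)$. We have $R=R^r\oplus R^r\alpha_r$ and
$\partial_s(\alpha_t)=-2\cos(\pi/m_{st})$. The indecomposable Soergel bimodules
$B_w$ multiply like the Kazhdan--Lusztig basis \cite{EW14}.

\begin{construction}[{\cite[\S10]{Lu15}, \cite[\S5]{EW21}}]\label{con:star}
Let $c$ have $a$-value $\mathbf{a}$. In the category of Soergel bimodules, kill
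all $B_w$ with $w$ in a cell strictly below $c$. Inside the quotient, the direct
sums of unshifted $B_w$ with $w\in c$ form a semisimple category $\cH_W^c$. For
$B,B'\in\cH_W^c$, the product $B\otimes_RB'$ is a sum of objects $B_w(k)$ with
$w\in c$ and $k\leq\mathbf{a}$. The summands with $k=\mathbf{a}$ form a canonical
split subobject, the lowest step of the perverse filtration. We write it as
\[
(B\star B')(\mathbf{a})\hookrightarrow B\otimes_RB'.
\]
This defines $\star$ on objects, and by restriction on morphisms. The two
bracketings of $B\star B'\star B''$ give the same subobject of
$B\otimes_RB'\otimes_RB''$, and this is the associativity constraint.
\end{construction}

The category $\cH_W^c$ is pivotal \cite[Theorem 5.2]{EW21}. It is an
indecomposable multifusion category, with unit the sum of the $B_d$ over the
Duflo involutions $d\in c$, see \cite[\S18]{Lu14}. The left and the right cell of
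$d$ intersect in the \emph{diagonal $H$-cell} $h$. Its elements index the simple
objects of the fusion category $\cH_W^h=B_d\star\cH_W^c\star B_d$.

\subsection{The Drinfeld center}

For objects $U,V$ of a ribbon fusion category, let $\tilde S(U,V)$ be the trace
of their double braiding. It is symmetric, and additive in each variable. Taking
the trace over $V$ alone gives a natural endomorphism of $U$, which we call
\emph{encircling} by $V$. If $U$ is simple, it is the scalar
\begin{equation}\label{eq:chi}
\chi_U(V)=\tilde S(U,V)/\dim U,
\end{equation}
and $\chi_U$ is a character of the Grothendieck ring \cite[\S8.13]{EGNO}.

\begin{theorem}\label{thm:general}\leavevmode
\begin{enumerate}
\item \textup{(\cite[Theorem 2.5.1]{KZ})} If $\cA$ is an indecomposable
multifusion category and $e$ is a simple summand of its unit, then
$Z\mapsto e\otimes Z\otimes e$ is a braided equivalence
$\cZ(\cA)\to\cZ(e\otimes\cA\otimes e)$.
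\item \textup{(\cite[Theorem 1.2]{Mu})} Let $\cD$ be a spherical fusion category,
and let $D$ be its dimension, the sum of the squared dimensions of its simple
objects. Then $\cZ(\cD)$ is modular of dimension $D^2$, and its Gauss sums are
equal to $D$.
\end{enumerate}
\end{theorem}

In (2), the normalized $S$-matrix is $S=\tilde S/D$, evaluated on simple objects.
It is invertible. If $T$ is the diagonal matrix of inverse twists, then by the
value of the Gauss sums the modular relation \cite[\S8.16]{EGNO} reads
\begin{equation}\label{eq:modular}
(ST)^3=S^2.
\end{equation}
The equivalence in (1) respects the pivotal structures inherited from $\cA$. We
may therefore compute the $S$-matrix of $\cZ(\cH_W^c)$ in $\cZ(\cH_W^h)$.

\section{The Verlinde category}

Fix $p\geq3$. Put $q=e^{\pi\sqrt{-1}/p}$ and $[n]=\sin(n\pi/p)/\sin(\pi/p)$. Let
$\TL$ be the additive and idempotent completion of the Temperley--Lieb category
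with circle value $-[2]$. It is freely generated by one object $X$ and morphisms
$\cup\colon\one\to X\otimes X$ and $\cap\colon X\otimes X\to\one$, subject to the
two zigzag identities and $\cap\circ\cup=-[2]$.

We recall the following from \cite{KL} and \cite[Chapter XII]{Tu}. Kauffman's
crossing $q^{1/2}\,\id+q^{-1/2}\,\cup\circ\cap$ makes $\TL$ a ribbon category.
For $1\leq a\leq p$, let $V_a$ be the image of the Jones--Wenzl projector on
$a-1$ strands, so that $V_1=\one$ and $V_2=X$. With $V_0=0$ we have
\begin{equation}\label{eq:CG}
V_a\otimes V_2\cong V_{a-1}\oplus V_{a+1}\qquad(1\leq a\leq p-1).
\end{equation}
The quotient of $\TL$ by the tensor ideal generated by $V_p$ is a ribbon fusion
category $\cC$, the \emph{Verlinde category}. Its simple objects are
$V_1,\dots,V_{p-1}$, and they are self-dual. In $\cC$ the recursion \eqref{eq:CG}
is symmetric under $a\mapsto p-a$, so
\begin{equation}\label{eq:flip}
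V_a\otimes V_{p-1}\cong V_{p-a}.
\end{equation}
The \emph{even part} $\cC_0$ consists of the objects on an even number of
strands. Its simple objects are the $V_a$ with $a$ odd.

The next formulas are classical, and we include their short proof.

\begin{lemma}\label{lem:verlinde}
We have $\dim V_a=(-1)^{a-1}[a]$ and $\tilde S(V_a,V_b)=(-1)^{a+b}[ab]$. With $a$
running through $1,\dots,p-1$, the dimension $D$ of $\cC_0$ satisfies
\begin{equation}\label{eq:D}
D=\sum_{a\text{ odd}}[a]^2=\sum_{a\text{ even}}[a]^2=\frac{p}{4\sin^2(\pi/p)}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:CG}, a character $\chi$ with $\chi(V_2)=-q^n-q^{-n}$ and $0<n<p$
satisfies $\chi(V_b)=(-1)^{b-1}[nb]/[n]$. We apply this three times. The
dimension is the case $n=1$. Resolving the crossings of the Hopf link gives
$\tilde S(V_2,V_2)=[2]^3-2[2]$, so $\chi_{V_2}$ is the case $n=2$, and
$\tilde S(V_2,V_a)=(-1)^a[2a]$. By symmetry of $\tilde S$, the character
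$\chi_{V_a}$ is then the case $n=a$, which gives $\tilde S(V_a,V_b)$.

Finally, $\sum_a\sin^2(a\pi/p)=p/2$, and the terms with $a$ even add up to
$\frac12\sum_{k=0}^{p-1}\sin^2(2k\pi/p)=p/4$.
\end{proof}

\section{The dihedral case}

We first identify the asymptotic Hecke category, then list the simple objects of
its center, and then compare the $S$-matrix with Lusztig's matrix.

\subsection{The asymptotic Hecke category of the subregular cell}

Let $W$ be of type $I_2(p)$, or of type $H_3$ or $H_4$ with $p=5$. Let $s,t$ be
the simple reflections with $m_{st}=p$. For $r\in\{s,t\}$, write $r'$ for the
other one and $r_a=rr'r\cdots$ for the alternating word of length $a$.

Let $c$ be the \emph{subregular cell}, formed by the elements $\neq1$ with a
unique reduced expression. Its $a$-value is $1$, its Duflo involutions are the
simple reflections, and its left and right cells are given by the last and the
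first letter \cite[\S3]{Lu83}. The diagonal $H$-cell of $s$ is
\[
h=\{s_a\mid 1\leq a<p,\ a\text{ odd}\}.
\]
Indeed, in types $H_3$ and $H_4$ a unique reduced expression is a walk on the
Coxeter graph that never turns back along an edge with label $3$. So it cannot
leave $\{s,t\}$ and return.

The element $s_p=t_p$ lies in a lower cell. If $w=r_a$ with $1\leq a<p$ ends in
$u$, the multiplication of the dihedral Kazhdan--Lusztig basis
\cite[\S7]{Lu14} gives, modulo lower cells,
\begin{equation}\label{eq:KL}
B_w\otimes_RB_u\cong B_w(1)\oplus B_w(-1),\qquad
B_w\otimes_RB_{u'}\cong B_{r_{a-1}}\oplus B_{r_{a+1}},
\end{equation}
where $B_{r_0}$ and $B_{r_p}$ are read as $0$. Hence every alternating product
$B_r\otimes_RB_{r'}\otimes_R\cdots$ lies in $\cH_W^c$. Put
$E_a=B_{s_a}\oplus B_{t_a}$, so that $E_0=E_p=0$. By \eqref{eq:KL} we have
$B_w\star B_{uu'}\cong B_w\otimes_RB_{u'}$ and $B_w\star B_{u'u}=0$. Thus
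\begin{equation}\label{eq:E}
E_a\star E_2\cong E_{a-1}\oplus E_{a+1}\qquad(1\leq a\leq p-1).
\end{equation}

\begin{proposition}\label{prop:identify}
There is a monoidal equivalence $\cC_0\to\cH_W^h$ with $V_a\mapsto B_{s_a}$. It
is pivotal for every pivotal structure on $\cH_W^c$.
\end{proposition}

\begin{proof}
\emph{The cup and the cap.} Let $K=R^s\times R^t$. A graded $K$-bimodule $M$ is a
$2\times2$ matrix of $(R^r,R^u)$-bimodules $M_{ru}$. Let $Y$ have entries
$Y_{st}=Y_{ts}=R(1)$ and $Y_{ss}=Y_{tt}=0$. Then $Y\otimes_KY$ is diagonal, with
$(r,r)$-entry $R\otimes_{R^{r'}}R(2)$. On this entry define
$\cup\colon K\to Y\otimes_KY$ and $\cap\colon Y\otimes_KY\to K$ by
\[
\cup(1)=\tfrac12(\alpha_{r'}\otimes1+1\otimes\alpha_{r'}),\qquad
\cap(f\otimes g)=\partial_r(fg).
\]
These are bimodule maps of degree $0$, because $\cup(1)$ commutes with $R$. Both
zigzag identities amount to $\partial_r(f\alpha_r)+\partial_r(f)\alpha_r=2f$, and
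$\cap\circ\cup=\partial_r(\alpha_{r'})=-[2]$.

\emph{Passage to $\star$.} Put
$\Phi(M)=\bigoplus_{r,u}R\otimes_{R^r}M_{ru}\otimes_{R^u}R(1)$. Then
$P_n=\Phi(Y^{\otimes n})$ is the sum of the two alternating products of $B_s$ and
$B_t$ with $n+1$ factors, so it lies in $\cH_W^c$. Consider the natural map
\begin{align*}
\iota\colon\Phi(M\otimes_KN)(1)&\longrightarrow\Phi(M)\otimes_R\Phi(N),\\
f\otimes x\otimes y\otimes g&\longmapsto
(f\otimes x\otimes1)\otimes(1\otimes y\otimes g),
\end{align*}
where $x\in M_{ru}$ and $y\in N_{uv}$. From $R=R^u\oplus R^u\alpha_u$ we get
\[
P_m\otimes_RP_n\cong P_{m+n}(1)\oplus P_{m+n}(-1)\oplus P_{m+n+1},
\]
with $\iota$ the inclusion of the first summand. (The last summand consists of
the products whose two adjacent letters differ.) So $\iota$ induces natural
isomorphisms $P_{m+n}\cong P_m\star P_n$. For three factors, the two composites
of maps $\iota$ are equal, since both insert $1$ in the two gaps. By
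Construction~\ref{con:star}, this is compatibility with the associativity
constraint. Moreover $P_0=E_1$ is the unit of $E_1\star\cH_W^c\star E_1$. Hence
$\Phi$ is monoidal on the powers of $Y$, and the cup and the cap yield a monoidal
functor
\[
G\colon\TL\longrightarrow E_1\star\cH_W^c\star E_1,\qquad G(V_2)=P_1=E_2.
\]

\emph{The equivalence.} Comparing \eqref{eq:CG} with \eqref{eq:E} gives
$G(V_a)\cong E_a$ for $a\leq p$, by induction. In particular $G(V_p)=0$, so $G$
factors through $\cC$. It maps $\cC_0$ into the product of the diagonal
components of $s$ and $t$. Projecting to the first gives a monoidal functor
$\cC_0\to\cH_W^h$ with $V_a\mapsto B_{s_a}$. This functor between semisimple
categories is bijective on simple objects, so it is an equivalence.

\emph{Pivotal structures.} The pivotal structures of $\cC$ and $\cH_W^c$ differ
by a monoidal automorphism of $G$. It acts on the summands $B_{st},B_{ts}$ of
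$G(V_2)$ by scalars $\mu,\nu$, and so on $G(V_2\otimes V_2)$ by $\mu\nu$.
Naturality with respect to $\cup$ gives $\mu\nu=1$. It is therefore trivial on
$\cC_0$.
\end{proof}

\subsection{The center of the even part}

Let $\beta$ be the braiding of $\cC$, and let $\cC^{\rev}$ be $\cC$ with the
reverse braiding. For $U,V\in\cC$, a strand can pass over $U$ and under $V$. This
gives the half-braiding
\[
(\id_U\otimes\beta_{V,N}^{-1})\circ(\beta_{N,U}\otimes\id_V)\colon
N\otimes U\otimes V\longrightarrow U\otimes V\otimes N.
\]
The hexagon axioms make this a ribbon functor
$\cC\boxtimes\cC^{\rev}\to\cZ(\cC)$, see \cite[\S8.6]{EGNO}. Put
\[
\Lambda=\{(a,b)\mid 1\leq a,b\leq p-1,\ a\equiv b\bmod2\},\qquad
\overline{(a,b)}=(p-a,p-b).
\]
For $(a,b)\in\Lambda$ the object $V_a\otimes V_b$ lies in $\cC_0$. Restricting
half-braidings to $N\in\cC_0$, we obtain a ribbon functor $F$ from the fusion
subcategory spanned by these $V_a\boxtimes V_b$ to $\cZ(\cC_0)$. Define
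\[
Z_{a,b}=F(V_a\boxtimes V_b).
\]
Reversing the braiding inverts $q$ and the twists, and it fixes $[n]$. So
$Z_{a,a}$ has trivial twist, and Lemma~\ref{lem:verlinde} gives
\begin{equation}\label{eq:SZ}
\dim Z_{a,b}=[a][b],\qquad \tilde S(Z_{a,b},Z_{a',b'})=[aa'][bb'].
\end{equation}
The signs cancel because $a\equiv b$ and $a'\equiv b'$ modulo $2$.

\begin{lemma}\label{lem:summand}
Let $x,y\in\Lambda$, and let $U$ be a direct summand of $Z_x$. Then
\[
\tilde S(U,Z_y)=\frac{\dim U}{\dim Z_x}\,\tilde S(Z_x,Z_y).
\]
\end{lemma}

\begin{proof}
Encircling $Z_x$ by $Z_y$ is the image under $F$ of an endomorphism of a simple
object, so it is a scalar. By naturality, encircling $U$ by $Z_y$ is the same
scalar. Now take traces.
\end{proof}

\begin{proposition}\label{prop:simples}
If $x\neq\bar x$, then $Z_x$ is simple and $Z_x\cong Z_{\bar x}$. If $p$ is even,
then $Z_{p/2,p/2}=Z^+\oplus Z^-$ for two simple objects of equal dimension. The
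$Z_x$, one for each pair $\{x,\bar x\}$ with $x\neq\bar x$, together with $Z^\pm$
for even $p$, list the simple objects of $\cZ(\cC_0)$ without repetition.
\end{proposition}

\begin{proof}
Suppose that $\one$ is a summand of $Z_{a,b}$. Lemma~\ref{lem:summand} with
$y=(2,2)$ gives $[2]^2=[2a][2b]/([a][b])$, that is,
\[
\cos^2(\pi/p)=\cos(a\pi/p)\cos(b\pi/p).
\]
This forces $(a,b)=(1,1)$ or $(p-1,p-1)$. We have $Z_{1,1}=\one$. The object
underlying $Z_{p-1,p-1}$ is $V_1$, so $Z_{p-1,p-1}$ contains $\one$ with some
multiplicity $m\in\{0,1\}$.

The $Z_x$ are self-dual, and $Z_x\otimes Z_y$ expands by the fusion rules of
$\cC\boxtimes\cC^{\rev}$. In this expansion the label $(1,1)$ occurs
$\delta_{x,y}$ times. By \eqref{eq:flip}, the label $(p-1,p-1)$ occurs
$\delta_{x,\bar y}$ times. Therefore
\begin{equation}\label{eq:hom}
\dim\Hom(Z_x,Z_y)=\dim\Hom(\one,Z_x\otimes Z_y)
=\delta_{x,y}+m\,\delta_{x,\bar y}.
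\end{equation}

Now we count. Dimensions in $\cZ(\cC_0)$ are computed in $\cC_0$, so they are
positive. By \eqref{eq:D} and Theorem~\ref{thm:general},
\[
\sum_{x\in\Lambda}(\dim Z_x)^2=2D^2,\qquad \dim\cZ(\cC_0)=D^2.
\]
If $m=0$, the $Z_x$ would be simple and pairwise non-isomorphic, which is
impossible. So $m=1$. Then \eqref{eq:hom} shows that $Z_x\cong Z_{\bar x}$ is
simple for $x\neq\bar x$, that $Z_{p/2,p/2}$ has two simple summands $Z^\pm$, and
that the objects in our list are pairwise non-isomorphic. Their squared
dimensions add up to
\[
\tfrac12\sum_{x\in\Lambda}(\dim Z_x)^2+\tfrac12(\dim Z^+-\dim Z^-)^2,
\]
where the last term is absent for odd $p$. The first term is already $D^2$. So
the last term vanishes and the list is complete.
\end{proof}

\subsection{The $S$-matrix}

We recall Lusztig's matrix for the subregular cell of $I_2(p)$ from
\cite[\S3]{Lu94}; see also \cite[\S3.1]{La}. It is indexed by the \emph{ordinary}
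pairs $(i,j)$, those with $0<i<j<i+j<p$ or $0=i<j<p/2$, and for even $p$ also by
two copies $+$ and $-$ of the pair $(0,p/2)$. It is symmetric, and with $\xi=q^2$
its entries are
\begin{align}
\langle(i,j),(k,l)\rangle
&=\frac{\xi^{il+jk}+\xi^{-il-jk}-\xi^{ik+jl}-\xi^{-ik-jl}}{p},\label{eq:F1}\\
\langle\pm,(k,l)\rangle&=\frac{(-1)^k-(-1)^l}{p},\label{eq:F2}\\
\langle\varepsilon,\varepsilon'\rangle
&=\frac{1-(-1)^{p/2}+\varepsilon\varepsilon'p}{2p}
\qquad(\varepsilon,\varepsilon'\in\{+,-\}).\label{eq:F3}
\end{align}

\begin{remark}
The Fourier matrix is also written with its columns permuted by the involution
$\flat$, which sends $(i,j)$ to $(i,p-j)$ for $i>0$ and fixes all other labels.
As in \cite{RT}, Conjecture~\ref{conj} refers to the convention
\eqref{eq:F1}--\eqref{eq:F3}. Under the bijection below, $\flat$ exchanges
$Z_{a,b}$ and $Z_{b,a}$.
\end{remark}

\begin{theorem}\label{thm:dihedral}
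Conjecture~\ref{conj} is true for every dihedral group $I_2(p)$, $p\geq3$. For
the subregular cell, the assignment $(i,j)\mapsto Z_{j-i,j+i}$,
$\pm\mapsto Z^\pm$ is a bijection onto the simple objects of
$\cZ(\cH_W^c)\simeq\cZ(\cC_0)$, and it identifies
\eqref{eq:F1}--\eqref{eq:F3} with $S$.
\end{theorem}

\begin{proof}
The two other cells are $\{1\}$ and $\{w_0\}$. For them the category and its
center are $\mathrm{Vec}$, and both matrices are $(1)$. For the subregular cell,
Theorem~\ref{thm:general} and Proposition~\ref{prop:identify} let us work in
$\cZ(\cC_0)$.

The map $(i,j)\mapsto(j-i,j+i)$ sends the ordinary pairs bijectively to the
$(a,b)\in\Lambda$ with $a<b$ or $a=b<p/2$. These represent the pairs
$\{x,\bar x\}$ with $x\neq\bar x$. So Proposition~\ref{prop:simples} gives the
bijection. By \eqref{eq:D} and \eqref{eq:SZ},
\begin{align*}
S(Z_{j-i,j+i},Z_{l-k,l+k})
&=\frac4p\,\sin\frac{\pi(j-i)(l-k)}{p}\,\sin\frac{\pi(j+i)(l+k)}{p}\\
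&=\frac2p\cos\frac{2\pi(il+jk)}{p}-\frac2p\cos\frac{2\pi(ik+jl)}{p}.
\end{align*}
This is \eqref{eq:F1}, and we are done if $p$ is odd.

Let $p$ be even. The computation above is also valid for the pair $(0,p/2)$.
Since $Z^+$ and $Z^-$ have equal dimension, Lemma~\ref{lem:summand} gives
\[
S(Z^\pm,Z_{l-k,l+k})=\tfrac12S(Z_{p/2,p/2},Z_{l-k,l+k})
=\frac{(-1)^k-(-1)^l}{p}.
\]
For ordinary $(k,l)$ this is \eqref{eq:F2}. For $(k,l)=(0,p/2)$ it says that
\begin{equation}\label{eq:sum}
S(Z^\pm,Z^+)+S(Z^\pm,Z^-)=\frac{1-(-1)^{p/2}}{p}.
\end{equation}
As $S$ is symmetric, these two formulas show that the vector $[Z^+]-[Z^-]$ is an
eigenvector of $S$, with eigenvalue
\[
\lambda=S(Z^+,Z^+)-S(Z^+,Z^-)=S(Z^-,Z^-)-S(Z^-,Z^+).
\]
It is fixed by $T$, because $Z_{p/2,p/2}$ has trivial twist. So
\eqref{eq:modular} gives $\lambda^3=\lambda^2$. Since $S$ is invertible,
$\lambda=1$. Together with \eqref{eq:sum}, this is \eqref{eq:F3}.
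\end{proof}

\begin{example}\label{ex:45}
For $p=4$ the simple objects are $Z_{1,1},Z_{1,3},Z^+,Z^-$. For $p=5$ they are
$Z_{1,1},Z_{2,2},Z_{1,3},Z_{2,4}$. With $\varphi=(1+\sqrt5)/2$, the respective
$S$-matrices are
\[
\frac12\begin{pmatrix}1&1&1&1\\1&1&-1&-1\\1&-1&1&-1\\1&-1&-1&1\end{pmatrix},
\qquad
\frac1{\sqrt5}\begin{pmatrix}
\varphi^{-1}&\varphi&1&1\\
\varphi&\varphi^{-1}&-1&-1\\
1&-1&-\varphi^{-1}&\varphi\\
1&-1&\varphi&-\varphi^{-1}
\end{pmatrix}.
\]
\end{example}

\section{The types $H_3$ and $H_4$}

The same argument covers the cells of $H_3$ and $H_4$ for which the conjecture is
proved in \cite{RT}. We make no claim about the remaining cells.

\begin{theorem}\label{thm:H}
In types $H_3$ and $H_4$, Conjecture~\ref{conj} is true for the subregular cell
and for every cell that contains a diagonal $H$-cell with one element.
\end{theorem}

\begin{proof}
The Fourier matrices of these types are given in \cite{Lu94} and \cite[\S7]{BM};
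see \cite{Ma} for a survey. The subregular cell has the matrix of $I_2(5)$. By
Proposition~\ref{prop:identify} its center is $\cZ(\cC_0)$ with $p=5$, so
Theorem~\ref{thm:dihedral} applies.

The cells with a one-element diagonal $H$-cell $h$ have $a$-values $0,2,5,15$ in
$H_3$ and $0,4,5,15,16,60$ in $H_4$, see \cite[\S8]{MMMTZ}. Their Fourier matrix
is $(1)$. Here $\cH_W^h\simeq\mathrm{Vec}$, so Theorem~\ref{thm:general} gives
$\cZ(\cH_W^c)\simeq\mathrm{Vec}$ and $S=(1)$.
\end{proof}

\end{document}
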